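# Reflection dualities and exact mobility edges in quasiperiodic networks of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasiperiodic network has exact mobility edges (MEs) when eliminating its periodic sites leaves an Aubry–André–Harper chain. We extend this principle to Hermitian effective chains with any finite hopping range and any number of harmonics. Aubry duality is the simplest of a family of transformations, each of which reflects a zero of a hopping amplitude in the unit circle. A lattice-point count assigns a genus to every chain. In genus one, under coprimality and nonresonance conditions, reflections reduce the chain to one of four normal forms. This gives every Lyapunov exponent on the spectrum in closed form, for every irrational frequency. Three of the forms are the square, triangular and extended Harper models. The fourth obeys a new rule: its Lyapunov exponent vanishes exactly when four lengths, read off from its hopping zeros, close into a quadrilateral. We realize it in a network with three sites per cell. We also obtain exact MEs in arbitrarily high genus, on an open set of long-range chains.

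*Introduction.—* A mobility edge separates localized from delocalized states [1]. In one dimension it can be produced by quasiperiodic modulation, and in special models its position is known exactly. These results rest on generalizations of Aubry duality [2,3], on Avila's global theory [4,5], or on commensurate approximants [6].

Hu *et al.* [7] found a common origin for many of them. They considered networks that reduce, once the periodic sites are eliminated, to an Aubry–André–Harper (AAH) chain with hopping $J$ and potential strength $g(E)V$. The MEs are then at $g(E)V=\pm2J$. Exact MEs have since been obtained for spinful chains [8], Aharonov–Bohm chains [9], separable higher-dimensional networks [10], and a second-neighbor model with two harmonics [11]. The general solvability criterion of Ref. [8] requires a $2\times2$ transfer matrix whose complexified Lyapunov exponent (LE) has a single nonzero slope. The LE can then be extrapolated from infinite imaginary phase.

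Here we remove both requirements. Theorem 1 solves and classifies effective chains of genus one, whatever their range. The AAH reduction of Ref. [7] is its smallest case. One of the four classes has a localized phase that extrapolation from infinity misses entirely. Theorem 2 gives exact MEs beyond genus one.

Several algebraic tools come from other subjects. The divisibility conditions below, and their Weyl group symmetry, are known for quantum curves [13,14]. Our fourth normal form is a Hermitian version of the $E_7$ curve [13]. The reflections are paired mutations of Laurent polynomials [15], and the reduction follows the strategy of Katz's algorithm and its root-system formulations [16]. The new results are the Hermitian classification and the formulas for LEs and MEs.

*From self-duality to reflection dualities.—* Fix an irrational $\alpha$. Write $\omega^s=e^{2\pi i\alpha s}$, $\theta_n=2\pi\alpha n+\theta$ and $z_n=e^{i\theta_n}$. For $m=(r,s)\in\mathbb Z^2$ define
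$$(W_m\psi)_n=(\omega^{r/2}z_n)^s\,\psi_{n+r}.$$
Then $W_mW_{m'}=\omega^{m\wedge m'/2}W_{m+m'}$, where $m\wedge m'=rs'-sr'$.

We consider networks whose eigenvalue problem reduces to $K(E)\psi=0$, with a finite sum
$$K=\sum_m k_m(E)\,W_m,\qquad k_{-m}=\bar k_m .\tag{1}$$
Away from the levels of the eliminated blocks, $E$ is in the spectrum exactly when $K(E)$ has no bounded inverse.

A chain of range $d$ has $2d$ LEs, symmetric about zero. Let $\gamma$ be the smallest nonnegative one. We call a spectral energy *localized* if $\gamma>0$, and an ME is a boundary between $\gamma>0$ and $\gamma=0$.

The Newton polygon $\Delta$ is the convex hull of $\{m:k_m\ne0\}$. We assume it is two-dimensional. A *frame* is a lattice basis $(f,e)$ with $f\wedge e=1$. With $X=W_e$ and $Y=W_f$,
$$K=\sum_{j=-d}^{d}p_j(\omega^{j/2}X)\,Y^j,\qquad p_j(z)=\sum_l k_{jf+le}\,z^l .\tag{2}$$
Thus each frame presents $K$ as a chain with hopping amplitudes $p_j$ and its own range $d$. Hermiticity means $p_{-j}=p_j^*$, where $p^*(z)=\overline{p(1/\bar z)}$.

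Take $e$ along a side of $\Delta$, oriented counterclockwise. The coefficients on that side form $p_d$. Put
$$[z]_k=\prod_{l=1}^{k}\bigl(1-\omega^{\,l-(k+1)/2}z\bigr),\qquad [z]_k=1\quad(k\le0).$$
We say that the side has *zeros* $\zeta_i$ of *depths* $h_i$ if the $h_i$ add up to its lattice length and
$$\prod_i\,[z/\zeta_i]_{h_i-l}\quad\text{divides}\quad p_{d-l}(z)\qquad\text{for all } l\ge0.\tag{3}$$
Taking every depth equal to one is always possible. A larger depth means that shorter hoppings vanish together with the longest one.

The opposite side has zeros $\bar\zeta_i$ of the same depths, so we list only one side from each opposite pair. Each zero then carries a direction $\pm e_i$, a range $d_i$, a depth $h_i$, and a real number $a_i=\ln|\zeta_i|$. If $\Delta$ has $I$ interior lattice points, the *genus* is
$$\mathfrak g=I-\sum_i h_i(h_i-1).\tag{4}$$

Call $\zeta_i$ *resonant* if $\bar\zeta_i\zeta_k\in\omega^{\mathbb Z/2}$ for some zero $\zeta_k$ on its side, $k=i$ included. This requires $a_i+a_k=0$.

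Let $\{z\}_k=[z]_k/[z]_{-k}$. The *reflection* at a zero $\zeta$ of depth $h=d+\sigma$ replaces $K$ by the chain $K'$ with
$$p_j'(z)=\frac{z^j\,p_j(z)}{\{z/\zeta\}_{\sigma+j}\,\{1/(\bar\zeta z)\}_{\sigma-j}} .\tag{5}$$
For a nonresonant zero $\zeta_i$, the result is again of the form (1), with
$$h_i\to2d_i-h_i,\qquad a_i\to-a_i,\qquad a_k\to a_k+|e_i\wedge e_k|\,a_i\quad(k\neq i).\tag{6}$$

For example, take the AAH chain with hopping $1$ and potential $2\lambda\cos\theta_n$. In the diagonal frame, which is a chiral gauge [17], it has $p_1=1+\lambda z$. Equation (5) gives $p_1'=\lambda+z$. This is Aubry duality.

To follow the LEs through a reflection, we use the Fuglede–Kadison determinant
$$R_K(u)=\operatorname{tr}\ln\Bigl|\sum_m k_m e^{m\cdot u}W_m\Bigr|,\qquad u=(x,y),\quad \operatorname{tr}W_m=\delta_{m,0}.$$
The LEs are the breakpoints of the piecewise linear function $x\mapsto R_K(x,0)$. A reflection with $a=\ln|\zeta|$ acts by
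$$R_K(u)=R_{K'}\bigl(u-\varphi(e\cdot u)\,\nu\bigr)+\sigma\bigl(\max\{|e\cdot u|,|a|\}-a\bigr).\tag{7}$$
Here $\varphi(\xi)=\tfrac12(|\xi+a|-|\xi-a|)$, and $\nu$ is $e$ rotated clockwise by $90^\circ$.

*Four normal forms and their mobility edges.—* For a nearest-neighbor chain write $p_1=c=\sum c_sz^s$ and $p_0=v=\sum v_sz^s$. Let $M(y)$ be the mean of $\ln|c|$ on $|z|=e^y$, which Jensen's formula gives explicitly.

**Table I.** The normal forms. In the last column, $a_i$ refers to the zeros of $c$, and $b_i$ to the zeros on the top side. In this frame the LE on the spectrum is $\max\{0,\kappa-M(0)\}$.

| Type | Polygon | Depths | $\kappa-M(0)$ |
|---|---|---|---|
| $\tilde A_1$ | diamond | $1,1$ | $\ln\lvert v_1/c_0\rvert$ |
| $\tilde A_2$ | hexagon | $1,1,1$ | $\ln\bigl(\lvert v_1\rvert/\max_s\lvert c_s\rvert\bigr)$ |
| $\tilde A_3$ | $[-1,1]^2$ | $1,1,1,1$ | $\frac12(\lvert b_1-b_2\rvert-\lvert a_1\rvert-\lvert a_2\rvert)$ |
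| $\tilde D_4$ | $[-1,1]\times[-2,2]$ | $1,1,1,1$, and $2$ on top | $\max_i\lvert a_i\rvert-\frac12\sum_{i=1}^4\lvert a_i\rvert$ |

**Theorem 1.** *Let $K$ have genus one and $\gcd(h_i)=1$. While some zero has $h_i>d_i$, reflect it, and suppose that each zero so chosen is nonresonant.*

*(a) After finitely many steps one reaches a chain $K_0$ that, in a suitable frame, is one of the four in Table I.*

*(b) If $K$ is not invertible, then in the coordinates of that frame*
$$R_{K_0}(x,y)=\max\{M(y)+x,\;M(-y)-x,\;\kappa+|y|\},\tag{8}$$
*with $\kappa$ from Table I. Equations (6)–(8) give all LEs of $K$ as piecewise linear functions of the $a_i$. These functions do not depend on $\alpha$.*

*(c) On the spectrum, whether $\gamma>0$ depends only on the signs $(+,0,-)$ of finitely many integer combinations $\sum_i\beta_ia_i$, determined by the directions and depths. Hence, where the directions and depths are fixed and the zeros vary continuously with $E$, an ME can occur only where one of these signs changes, at*
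$$\prod_i|\zeta_i(E)|^{\beta_i}=1.\tag{9}$$

The proof is in Secs. S1–S4 of the Supplemental Material.

For the AAH chain, Eq. (9) is the condition $g(E)V=\pm2J$. Types $\tilde A_2$ and $\tilde A_3$ are the triangular and extended Harper models, whose LEs are known [12]. The potential $\cos\theta_n/(1-b\cos\theta_n)$ with $|b|<1$ also has type $\tilde A_3$. To see this, replace $K$ by $F^\dagger KF$, where $F$ is linear in $z_n$ and $|F|^2=1-b\cos\theta_n$.

If the support of $k_m$ generates a proper sublattice, one may work in that sublattice, multiplying $\alpha$ by its index. The parent model of Ref. [11] then has type $\tilde A_3$ as well.

For a two-channel example, take $\Delta=[-2,2]^2$, which has range at least two in every frame. Let the right side carry $a_1,a_2,a_3$ with depths $1,1,2$, and let the top carry $b_1,b_2$ with depths $3,1$. Then $\mathfrak g=9-2-6=1$.

Reflecting $b_1$ and then $a_3$ leaves a square with data $(a_1+b_1,\ a_2+b_1;\ a_3,\ a_3+b_1+b_2)$. Reversing these steps shows that such chains exist. Near $u=0$, Eq. (7) maps the direction $(1,0)$ to $(0,\pm1)$ if $b_1(b_1+a_3)>0$, and to $(2,\pm1)$ if this product is negative. The function (8) is never constant along $(2,\pm1)$. So the localized energies are exactly those with
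$$b_1(b_1+a_3)>0,\qquad(a_1+b_1)(a_2+b_1)<0,\qquad|b_1+b_2|<|a_1-a_2| .$$

*The quadrilateral rule in a three-site network.—* A chain of type $\tilde D_4$ has an arbitrary hopping $c=\sum_{|s|\le2}c_sz^s$ with $c_2c_{-2}\ne0$, and an arbitrary real $v_0$. Condition (3) for its top zero $\zeta_0$ reads
$$\zeta_0^2=\frac{c_2}{\bar c_{-2}},\qquad v_2=-2\cos(\pi\alpha)\,\zeta_0\bar c_{-2},\qquad v_1=-\frac{c_1}{\zeta_0}-\zeta_0\bar c_{-1}.\tag{10}$$
Order the four zeros of $c$ so that $|a_4|$ is largest. On the spectrum, Theorem 1 gives
$$\gamma=\tfrac12\max\bigl\{0,\ |a_4|-|a_1|-|a_2|-|a_3|\bigr\}.\tag{11}$$
Thus $\gamma=0$ exactly when the lengths $|a_i|$ form a possibly degenerate quadrilateral. At large imaginary phase the two LEs of this chain coincide, so extrapolation from infinity would always predict $\gamma=0$.

This class is realized by a dimerized chain with one bypass site $C_n$ per cell:
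$$H=\sum_n\Bigl[2\cos\bigl(\theta_n+\tfrac{\pi\alpha}{2}\bigr)A_n^\dagger B_n+\Bigl(t+2\cos\bigl(\theta_n+\tfrac{3\pi\alpha}{2}-i\ell\bigr)\Bigr)B_n^\dagger A_{n+1}+t'(A_n^\dagger+B_n^\dagger)C_n+\text{H.c.}\Bigr].$$
Take $t>2$ and $\ell,t'>0$. For $E\ne0,\pm t'$ define
$$\tau=t'^2/E,\qquad P(z)=\tau+z+z^{-1},\qquad S(z)=t+e^{\ell}z+e^{-\ell}z^{-1}.$$
Eliminating $C$ and then $B$ gives
$$c(z)=P(\omega^{-1/4}z)\,S(\omega^{1/4}z),\qquad v(z)=(PP^*)(\omega^{1/4}z)+(SS^*)(\omega^{-1/4}z)-(E-\tau)^2 .$$
The relevant coefficients are
$$c_{\pm2}=e^{\pm\ell},\qquad c_1=t\omega^{-1/4}+\tau e^{\ell}\omega^{1/4},\qquad \bar c_{-1}=t\omega^{-1/4}+\tau e^{-\ell}\omega^{1/4},$$
$$v_2=2\cos\pi\alpha,\qquad v_1=2\tau\omega^{1/4}+2t\,\omega^{-1/4}\cosh\ell .$$
They satisfy Eq. (10) with $\zeta_0=-e^{\ell}$, at every energy.

Set $\ell_1=\operatorname{arcosh}\max\{1,|\tau|/2\}$ and $\ell_2=\operatorname{arcosh}(t/2)$. The four lengths are $\ell_1$, $\ell_1$, $|\ell-\ell_2|$ and $\ell+\ell_2$. The LE per cell and the MEs are therefore
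$$\gamma(E)=\max\bigl\{0,\ \min(\ell,\ell_2)-\ell_1(E)\bigr\},\qquad E_c=\pm\frac{t'^2}{\min\{t,\,2\cosh\ell\}} .\tag{12}$$
The localized side is $|E|>|E_c|$.

The edge does meet the spectrum as $t'$ varies. Indeed, the top of the spectrum is continuous in $t'$, is positive at $t'=0$, and grows at most linearly, whereas $|E_c|$ grows quadratically from zero.

*Exact mobility edges beyond genus one.—* For $\mathfrak g\ge2$ the zeros no longer determine the whole Lyapunov spectrum (Sec. S5). They can still determine $\gamma$.

**Theorem 2.** *Let $K$ have any finite range and one harmonic, so that $k_{(r,s)}=0$ for $|s|>1$. Put $C(z)=\sum_rk_{(r,1)}z^r$. Suppose that for some $\rho>1$*
$$|k_{(1,1)}|\,\rho>\sum_{(r,s)\ne(1,1)}|k_{(r,s)}|\,\rho^{\,r}.\tag{13}$$
*If $K$ is not invertible, then $\gamma=\sum\ln|\zeta|$, summed with multiplicity over the zeros of $C$ in $1<|\zeta|<\rho$.*

Condition (13) is open, so no coefficient has to be tuned.

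As an application, take a Hermitian network of Ref. [7] with the AAH potential. A gauge transformation puts the phase $e^{i(\theta_n+\pi\alpha)}$ on its effective hopping $J$. In this gauge, add unmodulated hoppings $\varepsilon_r(E)$ of any finite range $N$, for instance through further periodic blocks:
$$K=g(E)V\cos\theta_n+J\bigl(W_{(1,1)}+W_{(1,1)}^\dagger\bigr)+\sum_{|r|\le N}\varepsilon_r(E)\,W_{(r,0)} .$$
The new loops enclose a position-dependent flux, and the genus is $2N-1$. Condition (13) becomes
$$|J|(\rho-\rho^{-1})>|g(E)V|+\sum_r|\varepsilon_r|\,\rho^r .$$
It holds on any compact energy interval free of poles, provided the $\varepsilon_{r\ne0}$ are small enough. Since $C(z)=\frac12g(E)V+Jz$, we obtain
$$\gamma=\max\{0,\ \ln|g(E)V/2J|\}.$$
Neither the ME nor the localization length is shifted. The underlying duality is the reflection at the zero of $C$, which exchanges $\frac12gV$ with $J$ and fixes every $\varepsilon_r$.

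*Conclusion.—* Hidden self-duality extends from AAH chains to chains of arbitrary range through reflections of hopping zeros. In genus one these lead to four solvable classes, with MEs given by Eq. (9), and one class obeys the quadrilateral rule. In higher genus a single reflection can still fix the ME exactly.

These results concern LEs of Hermitian chains. We have not addressed the spectral type of individual realizations, which can depend on the arithmetic of $\alpha$ and $\theta$. Networks whose effective equation remains matrix-valued are also left open.

---

## Supplemental Material

Section S1 collects the published results we use and relates $R_K$ to the LEs. Section S2 establishes the properties of reflections. Sections S3 and S4 prove Theorem 1. Section S5 treats higher genus and proves Theorem 2.

### S1. Determinants and Lyapunov exponents

We use three known results.

**(F1)** [18] Let $T$ be a bounded invertible matrix cocycle over an ergodic map, with $\ln^+\|T^{-1}\|$ integrable. The logarithmic Fuglede–Kadison determinant of $\psi_n\mapsto\psi_n-T_n\psi_{n-1}$ is the sum of the positive LEs of $T$. The same holds for a monic scalar recursion and its companion matrix.

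**(F2)** [19] The LEs of an analytic one-frequency matrix cocycle, possibly singular, are jointly continuous in the frequency and the cocycle at irrational frequencies. If the top LE is simple, and is affine in the imaginary phase near zero, then the cocycle has a dominated splitting.

**(F3)** [20] A quasiperiodic Jacobi operator, possibly with hopping zeros, is invertible exactly when the cocycle (S2) below has a dominated splitting.

Fix a frame and put $\xi=e\cdot u$, $\eta=f\cdot u$. Let $L_j(\xi)$ be the LEs of the recursion (2) on $|X|=e^\xi$, and let $M(\xi)$ be the mean of $\ln|p_d|$ on that circle. Factoring out the leading term and applying (F1) gives
$$R_K=M(\xi)-d\,\eta+\sum_{j=1}^{2d}\max\{\eta,L_j(\xi)\}.\tag{S1}$$
This holds except possibly at the finitely many $\xi$ where $p_d$ vanishes on the circle. By (F2) the right side is continuous, and we always take this continuous version of $R_K$.

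The determinant does not depend on the frame. Taking adjoints gives $R_K(-u)=R_K(u)$. In particular, $R_K(x,0)$ is even and convex, has integer slopes, and has its breakpoints at the LEs. Comparing (S1) in two frames is related to the multiplicative Jensen formula [21].

For $d=1$, multiplying the transfer matrix by the hopping gives the cocycle
$$\mathcal A(z)=\begin{pmatrix}-v(z)&-c^*(\omega^{-1/2}z)\\ c(\omega^{1/2}z)&0\end{pmatrix}.\tag{S2}$$
Its two LEs on $|z|=e^\xi$ add up to $M(\xi)+M(-\xi)$. If $\Lambda(\xi)$ is the larger one, (S1) becomes
$$R_K=\max\{M(\xi)+\eta,\ M(-\xi)-\eta,\ \Lambda(\xi)\}.\tag{S3}$$
Facts (F2) and (F3) give the following test.

**Gap criterion.** If $\Lambda$ is constant near $0$ and $\Lambda(0)>M(0)$, then $K$ is invertible.

### S2. Properties of a reflection

**Lemma 1.** *Suppose that $\zeta$ is nonresonant, or that every zero on its side has depth $d$. Then $K'$ is a finite Hermitian sum whose zeros and depths are given by (6). Equation (7) holds, and $K'$ is invertible exactly when $K$ is.*

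Zeros of depth $0$ may be added or dropped freely.

*Proof. Step 1: the reflected side.* Let $\Pi_j$ be the product of the factors in (3) that belong to the other zeros on this side. Then $[z/\zeta]_{\sigma+j}\Pi_j$ divides $p_j$. By Hermiticity, so does $[1/(\bar\zeta z)]_{\sigma-j}$.

These two divisors are coprime. In the nonresonant case their roots differ. In the other case the first is trivial for $j\le0$ and the second for $j\ge0$. Hence
$$p_j=[z/\zeta]_{\sigma+j}\,[1/(\bar\zeta z)]_{\sigma-j}\,\Pi_j\,r_j$$
for a Laurent polynomial $r_j$, and
$$p'_j=z^j\,[z/\zeta]_{-\sigma-j}\,[1/(\bar\zeta z)]_{j-\sigma}\,\Pi_j\,r_j .$$

Moreover $h\le2d$. Otherwise $p_{-d}=p_d^*$ would have a root in $\zeta\omega^{\mathbb Z/2}$, which is a resonance.

Thus $K'$ is a finite sum. On this side, $\zeta$ is replaced by $1/\bar\zeta$ with depth $d-\sigma=2d-h$, and the other zeros are unchanged. Equation (5) gives $p'_{-j}=(p'_j)^*$ directly.

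*Step 2: a gauge form.* For all integers $k$,
$$\{\omega^{1/2}z\}_{k+1}=\{z\}_k\,(1-\omega^{(k+1)/2}z).$$
Induction on $j$, in both directions, then gives
$$K'=F(X)^{-1}\sum_jp_j(\omega^{j/2}X)\,\bigl(b(X)Y\bigr)^j,\tag{S4}$$
where
$$F(z)=\{z/\zeta\}_\sigma\{1/(\bar\zeta z)\}_\sigma,\qquad b(z)=\omega^{1/2}z\,\frac{1-\omega^{(\sigma-1)/2}/(\bar\zeta z)}{1-\omega^{(\sigma+1)/2}z/\zeta}.$$

By Jensen's formula, the means of $\ln|b|$ and $\ln|F|$ on $|z|=e^\xi$ are $\varphi(\xi)$ and $\Phi(\xi)=\sigma(\max\{|\xi|,|a|\}-a)$.

Solutions for $K'$ are solutions for $K$ divided by products of $b$ along the orbit. Therefore $L'_j=L_j-\varphi$ and $M'=M+d\varphi-\Phi$. Substituting in (S1) gives
$$R_{K'}(\xi,\eta)=R_K(\xi,\eta+\varphi(\xi))-\Phi(\xi),$$
which is Eq. (7).

*Step 3: invertibility.* On the unit circle,
$$|b(z)|=|\{z/\zeta\}_\sigma|\big/|\{\omega z/\zeta\}_\sigma| .$$
Either $|\zeta|\ne1$ or $\sigma=0$. Hence $F$ and all orbit products of $b$ are uniformly bounded above and away from zero.

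Represent $X$ as a diagonal operator and $Y$ as the shift. Then (S4) reads $K'=D_1KD_2$, with bounded invertible diagonal operators $D_1,D_2$. Invertibility does not depend on the representation, because the irrational rotation $C^*$-algebra is simple.

*Step 4: the other sides.* By Hermiticity it suffices to treat a side $e'$ with $n=e\wedge e'>0$. As $z\to\infty$,
$$F=(-z/\zeta)^\sigma\bigl(1+O(z^{-1})\bigr),\qquad b=-\zeta\omega^{-\sigma/2}\,\tilde b,\qquad\tilde b=1+O(z^{-1}).$$
Since $\omega^k\ne1$ for integers $k\neq0$, the equation $G(\omega z)=\tilde b(z)G(z)$ has a formal solution $G=1+O(z^{-1})$. Equation (S4) becomes
$$K'=\tilde G(X)\,K^\flat\,G(X),\qquad K^\flat=\sum_m(-\zeta)^{\sigma+m\wedge e}\,k_m\,W_{m-\sigma e},$$
where $\tilde G=1+O(z^{-1})$ is another formal series.

In $K^\flat$, the side $e'$ is translated by $-\sigma e$. Its zeros are multiplied by $(-\zeta)^n$ and keep their depths.

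Now work in the frame of $e'$. Multiplication by $X^{-k}$, on the left or the right, moves the amplitude at distance $l$ from the side to distance $l+kn$. It also rescales the argument by $\omega^{\mp kn/2}$ and multiplies by a monomial. For any zero $\zeta'$ of depth $h'$,
$$[z/\zeta']_{h'-l-kn}\quad\text{divides}\quad[\omega^{\mp kn/2}z/\zeta']_{h'-l}.$$
Each amplitude receives finitely many such contributions. So $G$ and $\tilde G$ preserve both the side and condition (3). This proves (6). ∎

### S3. Reduction to four normal forms

Put $n_{ik}=|e_i\wedge e_k|$. Since $\Delta$ is centrally symmetric, it is the Minkowski sum of the segments $h_i[-e_i/2,e_i/2]$. Consequently
$$2d_i=\sum_kn_{ik}h_k,\qquad\operatorname{area}\Delta=\sum_{i<k}n_{ik}h_ih_k,$$
and $\Delta$ has $2\sum h_i$ boundary lattice points. Pick's formula gives
$$1-\mathfrak g=\sum_ih_i^2-\sum_{i<k}n_{ik}h_ih_k=\sum_ih_i(h_i-d_i).\tag{S5}$$

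The map $h_i\to2d_i-h_i$ preserves this quadratic form and the gcd of the depths. When $h_i>d_i$ it lowers $\sum h_i$, so the procedure stops. The polygon cannot collapse to a segment, because (S5) would then be positive.

At the end $h_i\le d_i$ for all $i$. With $\mathfrak g=1$, Eq. (S5) forces $h_i=d_i$, that is,
$$\sum_kn_{ik}h_k=2h_i .$$
The graph with $n_{ik}$ edges between $i$ and $k$ is connected and has a positive eigenvector with eigenvalue $2$. It is therefore an affine Dynkin diagram of type $\tilde A$, $\tilde D$ or $\tilde E$, and $h$ is its primitive null vector [22].

Two vertices are nonadjacent exactly when their directions are parallel. So no vertex can be nonadjacent to both ends of an edge. This excludes $\tilde A_n$ for $n\ge4$, $\tilde D_n$ for $n\ge5$, and every $\tilde E_n$. Four cases remain.

- For $\tilde A_1$, we have $|e_1\wedge e_2|=2$. The vertices $(e_1\pm e_2)/2$ form a lattice basis, in which $\Delta$ is the diamond.
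- For $\tilde A_2$, the vectors $e_1,e_2$ form a basis and $e_3=\pm e_1\pm e_2$. This gives a hexagon inside $[-1,1]^2$.
- For $\tilde A_3$, two directions form a basis and each carries two zeros of depth one. This gives the square.
- For $\tilde D_4$, two directions form a basis. One carries four zeros of depth one, and the other a single zero of depth two. This gives the rectangle.

This proves Theorem 1(a).

### S4. Lyapunov exponents of the normal forms

We use the frame of Table I and write $(x,y)$ for $(\eta,\xi)$. Let $\bar M(y)=\frac12[M(y)+M(-y)]$.

For the types $\tilde A$, let $\mu_\pm$ be the roots of $\mu^2+v_1\mu+c_1\bar c_{-1}=0$, and define $\kappa=\ln\max|\mu_\pm|$. For $\tilde A_3$, the numbers $\mu_\pm/\bar c_{-1}$ are the top zeros. Jensen's formula then gives
$$\kappa-M(0)=\max\{b_1,b_2\}+\min\{a_1,0\}+\min\{a_2,0\}.\tag{S6}$$
Here $a_1+a_2+b_1+b_2=0$.

For $\tilde D_4$, define $\kappa_2=\frac12\ln|c_2c_{-2}|$ and $\kappa=\kappa_2+\max_i|a_i|$. In this case
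$$\bar M(y)=\kappa_2+\tfrac12\sum_{i=1}^4\max\{|y|,|a_i|\}.\tag{S7}$$
In all four cases $\kappa-M(0)$ agrees with Table I.

**Lemma 2.** *There is a constant $\kappa_0\in[-\infty,\infty)$ such that*
$$\Lambda(y)=\max\{\kappa_0,\ \kappa+|y|,\ \bar M(y)\}.$$

*Proof.* We derive a Chambers-type formula [23] for rational approximants $p/q\to\alpha$. In this proof $\omega^s=e^{2\pi isp/q}$. We keep the coefficients of $c$ and $v$ fixed, with one exception: for $\tilde D_4$ we use $\cos(\pi p/q)$ in Eq. (10), with $v_{-2}=\bar v_2$. By (F2), $\Lambda_{p/q}(y)\to\Lambda(y)$.

The trace $T$ and determinant $D$ of $\mathcal A(\omega^{q-1}z)\cdots\mathcal A(z)$ are invariant under $z\to\omega z$. They are therefore Laurent polynomials in $w=z^q$. Write $T=\sum T_jw^j$, where $|j|\le1$ for the types $\tilde A$ and $|j|\le2$ for $\tilde D_4$. On the unit circle $T$ is a real polynomial in the values of $v$ and $|c|^2$. Hence $T_{-j}=\bar T_j$.

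The spectral radius of a $2\times2$ matrix is within a factor of $2$ of $\max\{|T|,|D|^{1/2}\}$. For a Laurent polynomial of bounded degree, both the mean and the maximum of its log-modulus on a circle are within $O(1)$ of the logarithm of its largest term. Therefore
$$\Lambda_{p/q}(y)=\max\Bigl\{\max_{j\ge0}\bigl(q^{-1}\ln|T_j|+j|y|\bigr),\ \bar M(y)\Bigr\}+O(q^{-1}).\tag{S8}$$
Pass to a subsequence along which $q^{-1}\ln|T_0|$ has a limit $\kappa_0$. It remains to find the other coefficients.

*Types $\tilde A$.* The coefficient of $z$ in $\mathcal A$ has eigenvalues $\mu_\pm$, so $|T_1|=|\mu_+^q+\mu_-^q|$. If the two moduli differ, then $q^{-1}\ln|T_1|\to\kappa$. If they are equal, the upper limit is at most $\kappa=\frac12\ln|c_1c_{-1}|$. In that case $\kappa+|y|\le\bar M(y)$, so this term plays no role.

*Type $\tilde D_4$.* Put $\varrho=\omega^{-1/2}/\zeta_0$ and
$$J_+(z)=\varrho\,c(\omega^{1/2}z),\qquad J_-(z)=\varrho^{-1}c^*(\omega^{-1/2}z),\qquad \tilde v=v+J_++J_- .$$
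Equation (10) says that $\tilde v=O(1)$ and $J_+/J_-\to\omega$ as $z\to\infty$.

Substitute $\psi_n=\varrho^n\phi_n$ and $\chi_n=z_n(\phi_n-\phi_{n-1})$. The recursion becomes
$$\chi_{n+1}=\frac{\omega J_-}{J_+}\,\chi_n-\frac{\omega z_n\tilde v}{J_+}\,\phi_n,\qquad\phi_{n+1}=\phi_n+\frac{\chi_{n+1}}{\omega z_n}.$$
Its transfer matrix is $\mathcal B(z)=1+O(z^{-1})$.

Suppose $\mathcal B=1+\mathcal B_kz^{-k}+\cdots$ with $0<k<q$. The gauge transformation $1+Gz^{-k}$ changes $\mathcal B_k$ to $\mathcal B_k+(1-\omega^{-k})G$, and $G$ can be chosen to make this vanish. After $q-1$ such steps, $\mathcal B=1+O(z^{-q})$.

The product over one period is then $1+O(w^{-1})$. Its discriminant is quadratic in its traceless part, and so is $O(w^{-2})$. The ratio $T^2/D$ is unaffected by gauge transformations and scalar factors. We conclude that
$$T^2=4D\,\bigl(1+O(w^{-2})\bigr)\qquad(w\to\infty).$$

The leading coefficient of $D$ has modulus $e^{2q\kappa_2}$. Its eight zeros are $(-1)^p\zeta_i^q$ and $(-1)^p\bar\zeta_i^{-q}$. Comparing the two leading orders gives the exact identities
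$$|T_2|=2e^{q\kappa_2},\qquad|T_1|=e^{q\kappa_2}\,\Bigl|\sum_{i=1}^4\bigl(\zeta_i^q+\bar\zeta_i^{-q}\bigr)\Bigr| .$$

By (S7), $\kappa_2+2|y|\le\bar M(y)$, so $T_2$ plays no role in the limit of (S8). If $\max|a_i|$ is attained once, then $q^{-1}\ln|T_1|\to\kappa$. If it is attained more than once, the upper limit is at most $\kappa$, and (S7) gives $\kappa+|y|\le\bar M(y)$. The lemma follows in both cases. ∎

*Proof of Theorem 1(b).* By Lemma 1, $K_0$ is not invertible. The gap criterion therefore excludes $\kappa_0>\max\{\kappa,M(0)\}$.

The right side of (8) is convex and even in $u$, so its minimum is its value $\max\{\kappa,M(0)\}$ at the origin. It thus dominates $\kappa_0$. It also dominates $\bar M(y)$, which is the average of its first two terms. Inserting Lemma 2 in (S3) gives (8). ∎

*Proof of Theorem 1(c).* We have $\gamma>0$ exactly when $R_K(x,0)$ is constant near $x=0$.

The sequence of reflections can be chosen from the directions and depths alone. Each reflected zero has $a\ne0$. Near $u=0$, Eq. (7) is then a linear shear fixed by the sign of $a$, together with an additive constant.

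Near the origin, the function (8) is fixed up to a constant by two pieces of information: the signs of the $a_i$ belonging to $c$, and the sign of $\kappa-M(0)$.

For $\tilde A_1$ and $\tilde A_2$, the last sign is fixed by the signs of the $a_k$ on all sides, since these are the logarithmic ratios of neighboring vertex coefficients.

For $\tilde A_3$ and $\tilde D_4$, it is fixed once we also know the signs of
$$b_k+\sum_{i\in\mathcal S}a_i,\tag{S9}$$
where $b_k$ belongs to a top zero and $\mathcal S$ is any set of zeros of $c$. For $\tilde A_3$ this follows from (S6). For $\tilde D_4$ it follows from $\ln|\zeta_0|=-\frac12\sum a_i$, which turns (S9) into the forms $\frac12(\pm a_1\pm a_2\pm a_3\pm a_4)$.

By (6), all these quantities are integer combinations of the original $a_i$. ∎

The vanishing of (S9) is a self-duality condition. Reflecting the zeros in $\mathcal S$ moves the top zero onto the unit circle. For $\sigma=0$ and $|\zeta|=1$, Eq. (S4) has $F=1$ and $b=-\zeta$. The reflection at that zero therefore returns the same chain, up to a constant phase on $Y$.

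### S5. Higher genus

Suppose that at some point $u$ one term dominates:
$$|k_m|e^{m\cdot u}>\sum_{m'\ne m}|k_{m'}|e^{m'\cdot u}.$$
Factoring it out leaves $1+\mathcal N$ with $\|\mathcal N\|<1$. The traces $\operatorname{tr}\mathcal N^k$ do not depend on $u$. Hence, in a neighborhood of that point,
$$R_K(u)=m\cdot u+\ln|k_m|+\operatorname{Re}\operatorname{tr}\ln(1+\mathcal N),\tag{S10}$$
and the last term is constant.

*Proof of Theorem 2.* Let $x_0=\ln\rho$. By (13) and (S10), $R_K=\kappa'+x+y$ near $(x_0,0)$, for some constant $\kappa'$. Since $R_K(x,0)$ is even and convex with integer slopes,
$$R_K(x,0)=\max\{R_K(0),\ \kappa'+|x|\}\qquad(|x|\le x_0).$$
Thus $\gamma=R_K(0)-\kappa'$.

In the frame $f=(0,1)$, $e=(-1,0)$, the chain has range one. Let $M_C(x)$ be the mean of $\ln|C|$ on $|z|=e^x$. Equation (S3) reads
$$R_K(x,y)=\max\{M_C(x)+y,\ M_C(-x)-y,\ \Lambda(-x)\}.$$
Only the first term increases with $y$. So $M_C(x)=\kappa'+x$ near $x_0$, and convexity gives $M_C(0)\ge\kappa'$.

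Suppose $R_K(0)>M_C(0)$. Then $R_K(x,0)$ is constant near $0$ and equals $\Lambda(-x)$ there. The gap criterion would make $K$ invertible. Hence $R_K(0)=M_C(0)$.

By Jensen's formula, for $0<x<x_0$ the slope of $M_C$ is one minus the number of zeros in $e^x<|\zeta|<\rho$. Integrating gives
$$\gamma=M_C(0)-\kappa'=\sum_{1<|\zeta|<\rho}\ln|\zeta| .\qquad∎$$

Finally, we show that the genus condition in Theorem 1(b) cannot be dropped.

**Proposition.** *Let $\mathfrak g\ge2$ and $h_i\le d_i$ for all $i$. Among noninvertible Hermitian chains with the same boundary coefficients and depths as $K$, the sum of the positive LEs is unbounded.*

*Proof.* Hermitian perturbations supported in the interior of $\Delta$ form a real vector space of dimension $I$. Condition (3) imposes at most $\sum h_i(h_i-1)$ real linear equations on them, so the solutions have dimension at least $\mathfrak g\ge2$. Constants are solutions because $h_i\le d_i$.

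Choose a nonconstant solution $P$. Let $K_t=K+tP-\epsilon_t$, where $\epsilon_t$ lies in the spectrum of $K+tP$. Then $K_t$ is not invertible and $\epsilon_t=O(t)$.

Pick a large $u$ of rational direction at which a nonzero vertex term of $P$ dominates $K_t/t$, uniformly for large $t$. By (S1) in a suitable frame, $R_{K_t}$ is convex on the line through $0$ and $u$. Equation (S10) then gives $R_{K_t}(0)\ge\ln t-O(1)$.

By (S1) again, $R_{K_t}(0)$ is the sum of the positive LEs plus a constant fixed by the boundary coefficients. ∎
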